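\documentclass[reprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Sharp threshold and phase distribution for relative symmetry breaking in interacting Bose gases at thermal equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two interacting Bose gases that share exactly $2N$ atoms are studied at temperature $T>0$, with a tunnel coupling $J$ between them. For repulsive interactions of finite range, hard spheres included, the distribution of a non-local order parameter is derived from the many-body Gibbs state at $J=gT/N$, with explicit errors. Given its modulus $r$, the relative phase has the weight $\exp(2gr\cos\theta)$. The phase locks at this coupling if and only if the uncoupled gases are condensed, and it never locks for $J\ll T/N$. In a harmonic trap in the Gross-Pitaevskii limit, $r$ converges to the condensate fraction $f_0=[1-(T/T_c)^3]_+$, and the order parameter to $f_0I_1(2gf_0)/I_0(2gf_0)$. At fixed density, the locked phase survives the removal of the coupling for all times $o(\sqrt N)$. Together with recent condensation theorems, this gives relative symmetry breaking for dilute hard spheres at positive temperature in the thermodynamic limit.
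\end{abstract}

\maketitle

\section{Introduction}

The theory of Bose-Einstein condensation has long worked with two notions of order. One is a macroscopic eigenvalue of the one-particle density matrix \cite{PO}. The other is a broken phase gauge symmetry. Since atoms are conserved, only relative phases can be observed \cite{LS}, and a physical account of symmetry breaking has to explain when such a phase acquires a definite value.

Schelle \cite{Schelle} has addressed this question for ideal and very weakly interacting gases in a harmonic trap. From Monte-Carlo sampling of a non-local order parameter, that work argues that the total gauge symmetry stays intact, while a relative symmetry between two field components is broken below the critical temperature. It proposes an approximately Gaussian phase correlation, a representation by Glauber coherent states, and a coherence time. These conclusions rest on an ansatz for the field and on numerical evidence.

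The rigorous results known so far use a perturbation of extensive size. Lieb, Seiringer and Yngvason \cite{LSY} and S\"ut\H{o} \cite{Suto} showed that condensation implies symmetry breaking under a source field that is removed after the infinite-volume limit. Koma and Tasaki \cite{KT} had proved an analogue for quantum spins. Deuchert, Nam and Napi\'orkowski \cite{DNN} proved the equivalence of the two notions for the homogeneous mean-field gas. Closest to the present setting, Tasaki \cite{Tasaki} proved that a tunnel coupling breaks the relative symmetry of two hard-core lattice gases in their ground state, given long-range order. These results do not determine how weak the coupling may be, or how the phase is distributed when it begins to lock.

Effective models do answer these questions. The phase model of a Josephson junction gives a coherence factor $I_1/I_0$ \cite{PS}, which is used for thermometry \cite{Gati}. Gottlieb and Schumm \cite{GS} treated the thermal statistics of junctions with finitely many modes, and Bessel functions also describe finite-size scaling in effective Goldstone theories \cite{HL}. We know of no derivation from the Hamiltonian of an interacting continuum gas in which a finite fraction of the atoms is thermally excited. The difficulty is one of precision. The effect changes the logarithm of the partition function by an amount of order one, far below the error of the known free-energy asymptotics.

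The present work gives such a derivation at a fixed total number of atoms. The order parameter is shown to commute almost with the Gibbs state, so that the ratio of two partition functions can be computed although neither is known. Section II defines the model and states the results, Section III proves them, and Section IV compares them with earlier work and describes their limits.

\section{Theoretical Model}

We use units with $\hbar=2m=k_B=1$ and write $\beta=1/T$. The symbols $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the operator, trace and Hilbert-Schmidt norms.

\subsection{Hamiltonian and thermal equilibrium}

Consider $2N$ bosons in three dimensions, with positions $x_i$ and component labels $s_i\in\{1,2\}$. They move either in the trap $V(x)=x^2/4-3/2$, or on a torus of side $L$ with $V=0$. The Hamiltonian is
\begin{equation}
H=\sum_{i=1}^{2N}\big(-\Delta_i+V(x_i)\big)+\sum_{i<j}v(x_i-x_j)\,\delta_{s_is_j}.
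\end{equation}
The potential $v\ge0$ is radial and measurable. It is infinite for $|x|<d$, bounded for $|x|\ge d$, and zero for $|x|\ge R$, where $0\le d\le R$. Hard spheres have $d=R$, and bounded potentials have $d=0$.

The Hilbert space $\mathcal H$ consists of the symmetric wave functions that vanish when two atoms of the same component are closer than $d$. The operator $H$ is defined by its quadratic form on the $H^1$ functions in $\mathcal H$ with finite trap energy. Its Gibbs state is
\begin{equation}
\Gamma=\frac{\ee^{-\beta H}}{Z_0}=\bigoplus_{n=0}^{2N}p_n\,\Gamma^{(n)}\otimes\Gamma^{(2N-n)} .
\label{eq:gibbs}
\end{equation}
Here $\Gamma^{(n)}$ is the canonical state of $n$ atoms of one component. It has free energy $F_n$ and a one-particle density matrix $\gamma_n$ of trace $n$. The weights are $p_n\propto\exp[-\beta(F_n+F_{2N-n})]$, so the population of each component fluctuates while the total is fixed.

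\subsection{Quantum field and order parameter}

Let $\sigma_i^+$ move atom $i$ from component 2 to component 1. Let $\sigma_i^-$ be its adjoint and $\sigma_i^x=\sigma_i^++\sigma_i^-$. The spatial average of the product of the two fields is
\begin{equation}
D_0=\frac1N\int\hat\psi_1^\dagger(x)\hat\psi_2(x)\,\dd x=\frac1N\sum_i\sigma_i^+ .
\end{equation}
Write $\ell_i=\min_{j\ne i}|x_i-x_j|$ for the distance to the nearest atom of either component, and put $c_i=\mathbf 1(\ell_i\ge d)$. The order parameter is the compression of $D_0$ to $\mathcal H$,
\begin{equation}
D=\frac1N\sum_ic_i\sigma_i^+,\qquad Q=D+D^\dagger .
\end{equation}
It satisfies
\begin{equation}
\|D\|,\|Q\|\le2,\qquad\|[D,D^\dagger]\|\le2/N .
\label{eq:norms}
\end{equation}

The coupled Hamiltonian is $H-JNQ$. We set $J=gT/N$ with $g\ge0$ and define
\begin{equation}
\Gamma_g=Z_g^{-1}\ee^{-\beta H+gQ},\qquad m(g)=\av{D}_g=\tfrac12\av{Q}_g ,
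\end{equation}
where $\av{\cdot}_g$ is the expectation in $\Gamma_g$. The last equality follows from the exchange symmetry of the components. The state $\Gamma_g$ is invariant under a common phase rotation of both fields. Invariance under a relative rotation gives $m(0)=0$.

Two quantities of the uncoupled system enter the results. The first is the distribution $\nu_N$ of the modulus $r=(D^\dagger D)^{1/2}$ in the state $\Gamma$. The second is the overlap
\begin{equation}
q_N=\frac1{N^2}\sum_np_n\Tr(\gamma_n\gamma_{2N-n}).
\end{equation}

\subsection{Correlations of the relative phase}

Choose any length $b\in[d,R]$ and define
\begin{align}
\eta(\delta)&=N^{-1}\av{\#\{i:d\le\ell_i<b+\delta\}}_0,\\
w&=\Big\langle\sum_{i<j}v(x_i-x_j)\mathbf 1(|x_i-x_j|>b)\Big\rangle_0,\\
\varepsilon^2&=42\,\eta\big(\sqrt{\beta/N}\big)+8\beta w/N^2 .
\end{align}
The sum in $w$ runs over all pairs, whatever their components. If $b=0$, we put $\eta=0$. On the torus we assume $L>4(R+\delta)$ for the values of $\delta$ used. It is shown below that $\varepsilon=O(N^{-1/6})$, both in the trap and at fixed density.

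\begin{theorem}\label{thm:law}
Let $B=\Gamma^{1/2}\ee^{gQ}\Gamma^{1/2}/\av{\ee^{gQ}}_0$. For all $N$, $T>0$ and $g\ge0$,
\begin{align}
0\le\ln\av{\ee^{gQ}}_0-\ln(Z_g/Z_0)&\le\tfrac12g^2\ee^{2g}\varepsilon^2,\label{eq:GT}\\
\|\Gamma_g-B\|_1&\le g\,\ee^{g}\varepsilon .\label{eq:state}
\end{align}
With the modified Bessel functions $I_k$ and integers $k,l\ge0$,
\begin{align}
\frac{Z_g}{Z_0}&=\int I_0(2gr)\,\dd\nu_N+O(\varepsilon^2+N^{-1}),\label{eq:Z}\\
\av{D^{\dagger l}D^k}_g&=\frac{\int r^{k+l}I_{k-l}(2gr)\,\dd\nu_N}{\int I_0(2gr)\,\dd\nu_N}\nonumber\\
&\quad+O(\varepsilon+N^{-1}),\label{eq:moments}
\end{align}
where the constants depend only on $g$, $k$ and $l$. Moreover,
\begin{equation}
\Big|\int r^2\,\dd\nu_N-q_N\Big|\le\frac4N .
\label{eq:second}
\end{equation}
\end{theorem}

The leading term of Eq.~(\ref{eq:moments}) is the moment of a complex number $D=r\ee^{i\theta}$ with the distribution
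\begin{equation}
\dd P(r,\theta)\propto\ee^{2gr\cos\theta}\,\dd\theta\,\dd\nu_N(r).
\label{eq:P}
\end{equation}
Thus the interaction, the trap and the thermal cloud affect the phase only through $\nu_N$.

\begin{corollary}\label{cor:threshold}
Consider a sequence of systems with $N\to\infty$ and $\varepsilon\to0$.

(i) If $JN/T\to0$, then $\|\Gamma_g-\Gamma\|_1\to0$.

(ii) If $JN/T=g>0$ is fixed, then up to $o(1)$,
\begin{equation}
\frac{\ln I_0(2g\sqrt{q_N})}{2g}\le m(g)\le gI_0(4g)\,q_N .
\label{eq:sandwich}
\end{equation}
In particular, $m(g)\to0$ if and only if $q_N\to0$.

(iii) If $JN/T\to\infty$, then $\liminf m\ge\liminf\sqrt{q_N}$.
\end{corollary}

On the torus, $q_N$ measures condensation in the sense of Ref.~\cite{PO}. Indeed, $\gamma_n$ is translation invariant and has a nonnegative kernel, so its largest eigenvalue $N_0(n)$ belongs to the constant orbital. With $n'=2N-n$,
\begin{align}
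N_0(n)N_0(n')&\le\Tr\gamma_n\gamma_{n'}\nonumber\\
&\le2N\min\{N_0(n),N_0(n')\}.
\label{eq:PO}
\end{align}
Hence the phase locks at $J\sim T/N$ exactly when both uncoupled gases are condensed with non-vanishing probability.

\subsection{Glauber coherent states in the harmonic trap}

In the trap we take the Gross-Pitaevskii limit
\begin{equation}
v(x)=N^2u(Nx),\qquad T=\tau T_c ,
\end{equation}
with $T_c=(N/\zeta(3))^{1/3}$. The ratio $\tau>0$ is fixed. So is the potential $u$, which belongs to the class above and has scattering length $a>0$. Put $f_0=(1-\tau^3)_+$ and
\begin{equation}
e(z)=\min_{\int|\phi|^2=z}\int\big(|\nabla\phi|^2+V|\phi|^2+4\pi a|\phi|^4\big).
\end{equation}
Let $\phi_z\ge0$ be the minimizer. For $\tau<1$, let $\hat a_{s,0}$ annihilate an atom of component $s$ in the orbital $\phi_{f_0}/\sqrt{f_0}$, and put $A=\hat a_{1,0}^\dagger\hat a_{2,0}/N$.

\begin{theorem}\label{thm:trap}
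In this limit, $\varepsilon=O(N^{-1/6})$ for $b=R$, and $\nu_N$ converges weakly to the point mass at $f_0$. For every fixed $g$,
\begin{equation}
\frac{Z_g}{Z_0}\to I_0(2gf_0),\qquad m(g)\to f_0\frac{I_1(2gf_0)}{I_0(2gf_0)} .
\label{eq:bessel}
\end{equation}
For $\tau<1$, the condensate modes satisfy
\begin{equation}
\av{A^{\dagger l}A^k}_g\to f_0^{k+l}\frac{I_{k-l}(2gf_0)}{I_0(2gf_0)} .
\label{eq:glauber}
\end{equation}
\end{theorem}

Normal ordering changes the left side of Eq.~(\ref{eq:glauber}) by $O(1/N)$. These are therefore the limiting moments of $\alpha_1^*\alpha_2/N$ in the Glauber representation of the two condensates. They describe a ring of radius $f_0$ with angular weight $\exp(2gf_0\cos\theta)$. Letting $g\to\infty$ after $N\to\infty$ gives $m\to f_0$. The relative symmetry is thus broken in this limit if and only if $T<T_c$.

\subsection{Spontaneous symmetry breaking at fixed density}

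On the torus we now fix $v$, $T>0$ and $\rho=N/L^3$, and let $L\to\infty$. If $d>0$, the density $\rho$ is assumed to lie below close packing.

\begin{theorem}\label{thm:bulk}
(i) At every such density and temperature, $\varepsilon=O(N^{-1/6})$ for $b=d$. Hence Corollary~\ref{cor:threshold} applies.

(ii) Prepare $\Gamma_g$ with $g$ fixed and switch the coupling off. For every $t_N=o(\sqrt N)$,
\begin{equation}
\sup_{|t|\le t_N}\big|\av{\ee^{itH}Q\,\ee^{-itH}}_g-\av{Q}_g\big|\to0 .
\end{equation}

(iii) Let $v$ describe hard spheres, or be bounded and not zero almost everywhere. The condensation theorems of Refs.~\cite{OAIa,OAIb} imply that $\liminf q_N>0$ for all sufficiently small $\rho$ and all $0<T\le\rho^2$. In this regime, $\liminf m>0$ if and only if $\liminf JN/T>0$.
\end{theorem}

\section{Analytical Results}

Throughout this section, $\Omega=\Gamma^{1/2}$. The eigenvalues of $H$ and $\Gamma$ are $E_j$ and $\lambda_j$, and matrix elements refer to a common eigenbasis.

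\subsection{Approximate conservation of the order parameter}

We first prove
\begin{equation}
\|[Q,\Omega]\|_2\le\varepsilon .
\label{eq:skew}
\end{equation}
Half the square of the left side is the skew information of Wigner and Yanase \cite{WY}. Such quantities are usually bounded by a double commutator with $H$ \cite{DLS}, but $Q$ is discontinuous in the positions when there is a hard core. We therefore smooth it with a nearest-neighbor cutoff of the kind used by Dyson \cite{Dyson}.

For $\delta>0$, let $\chi$ vanish on $[0,b]$, equal one on $[b+\delta,\infty)$, and be linear in between. If $b=0$, take $\chi\equiv1$. Define
\begin{equation}
Y=\frac1N\sum_i\chi(\ell_i)\,\sigma_i^x .
\end{equation}
At fixed positions, the norm of $Q-Y$ is at most $N^{-1}\#\{i:d\le\ell_i<b+\delta\}$, which in turn is at most 2. Consequently,
\begin{equation}
\|(Q-Y)\Omega\|_2^2\le2\eta(\delta).
\label{eq:QY}
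\end{equation}

The operator $Y$ is a bounded Lipschitz function of the positions, and it only flips atoms with $\ell_i\ge d$. It therefore preserves $\mathcal H$ and the form domain. Let $H\Psi=E\Psi$, and test this equation with $Y^2\Psi$. Since all $\sigma_i^x$ commute, $Y$ commutes with its gradients, and the product rule gives
\begin{align}
\av{Y\Psi,(H-E)Y\Psi}&=\sum_j\|(\nabla_jY)\Psi\|^2\nonumber\\
&\quad+\tfrac12\av{\Psi,[Y,[W,Y]]\Psi},
\label{eq:IMS}
\end{align}
where $W$ is the finite part of the interaction.

To bound the first term, let $\mathcal I=\{i:b<\ell_i<b+\delta\}$. Let $k_j$ count the atoms $i\in\mathcal I$ such that $j=i$ or $j$ is the nearest neighbor of $i$. Almost everywhere, nearest neighbors are unique and $|\nabla_jY|\le k_j/(N\delta)$. Two atoms with the same nearest neighbor subtend an angle above $60^\circ$ at that neighbor. There are at most twelve such atoms, so $k_j\le13$. Also $\sum_jk_j=2|\mathcal I|$, and hence $\sum_jk_j^2\le26|\mathcal I|$.

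For the second term, consider one pair $(i,j)$. Only the summands $i$ and $j$ of $Y$ fail to commute with its interaction. Both vanish if $|x_i-x_j|\le b$. Otherwise, the double commutator has norm at most $16v(x_i-x_j)/N^2$.

We average Eq.~(\ref{eq:IMS}) in $\Gamma$ and symmetrize the resulting double sum. This sum converges absolutely, since $\av{H}_0$ and the right side are finite. The result is
\begin{align}
\mathcal D&:=\frac12\sum_{j,k}(\lambda_j-\lambda_k)(E_k-E_j)|Y_{jk}|^2\nonumber\\
&\le\frac{26\,\eta(\delta)}{N\delta^2}+\frac{8w}{N^2}.
\label{eq:double}
\end{align}
The elementary inequality $(\sqrt x-\sqrt y)^2\le\frac14(x-y)\ln(x/y)$ yields $\|[Y,\Omega]\|_2^2\le\beta\mathcal D/2$. With Eq.~(\ref{eq:QY}), we obtain
\begin{equation}
\|[Q,\Omega]\|_2^2\le16\,\eta(\delta)+\beta\mathcal D .
\end{equation}
The choice $\delta^2=\beta/N$ proves Eq.~(\ref{eq:skew}).

\subsection{Gibbs state at weak coupling}

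Put $X=gQ$ and $z_g=\av{\ee^X}_0$. Then $\|X\|\le2g$, and $z_g\ge1$ by Jensen's inequality. We use the standard properties of the relative entropy $S(\cdot|\cdot)$ \cite{OP}.

The map $f\mapsto\Omega f(X)\Omega$ is a channel. It takes probability densities, relative to the distribution of $X$ in $\Gamma$, to quantum states. It sends the constant density to $\Gamma$ and the density $\ee^x/z_g$ to $B$. Monotonicity of the relative entropy gives
\begin{equation}
S(B|\Gamma)\le z_g^{-1}\Tr(\Gamma X\ee^X)-\ln z_g .
\label{eq:BS}
\end{equation}
This is a case of the Hiai-Petz inequality \cite{HP}. The same step, together with a scalar form of Eq.~(\ref{eq:IMS}), is used in Ref.~\cite{OAIa} for functions of the positions.

Since $\ln\Gamma_g=\ln\Gamma+X-\ln(Z_g/Z_0)$, Eq.~(\ref{eq:BS}) implies
\begin{align}
&S(B|\Gamma_g)+\big[\ln z_g-\ln(Z_g/Z_0)\big]\nonumber\\
&\quad=S(B|\Gamma)+\ln z_g-\Tr BX\nonumber\\
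&\quad\le z_g^{-1}\big[\Tr(\Gamma X\ee^X)-\Tr(\Omega\ee^X\Omega X)\big]\nonumber\\
&\quad=(2z_g)^{-1}\Tr\big([X,\Omega]^\dagger[\ee^X,\Omega]\big).
\label{eq:chain}
\end{align}
The identity $[\ee^X,\Omega]=\int_0^1\ee^{sX}[X,\Omega]\ee^{(1-s)X}\dd s$ and Eq.~(\ref{eq:skew}) give
\begin{equation}
\|[\ee^X,\Omega]\|_2\le g\,\ee^{2g}\varepsilon .
\label{eq:expcomm}
\end{equation}
The last line of Eq.~(\ref{eq:chain}) is therefore at most $\frac12g^2\ee^{2g}\varepsilon^2$. Both terms in its first line are nonnegative, the second by the Golden-Thompson inequality. This proves Eq.~(\ref{eq:GT}), and Pinsker's inequality gives Eq.~(\ref{eq:state}).

For later use, note that $B\le\ee^{2g}\Gamma$. Hence every bounded operator $M$ satisfies
\begin{equation}
|\av{M}_g|\le\ee^g\|M\Omega\|_2+g\,\ee^g\varepsilon\|M\| .
\label{eq:transfer}
\end{equation}

\subsection{Phase distribution and threshold}

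Let $M=D^{\dagger l}D^k$. Equations~(\ref{eq:state}) and (\ref{eq:expcomm}) give
\begin{equation}
\av{M}_g=\av{M\ee^{gQ}}_0/\av{\ee^{gQ}}_0+O(\varepsilon).
\end{equation}
Expand the exponential into words in $D$ and $D^\dagger$. The operator $D$ raises the population of component 1 by one, and $\Gamma$ commutes with this population. Only words with equally many factors $D$ and $D^\dagger$ therefore contribute. By Eq.~(\ref{eq:norms}), such a word of length $2j$ differs from $(D^\dagger D)^j$ by at most $(2j)^24^j/N$ in norm. These errors are summable against the exponential series.

The same words survive when $D$ is replaced by $r\ee^{i\theta}$ and $\theta$ is averaged uniformly. Thus, up to $O(1/N)$,
\begin{equation}
\av{M\ee^{gQ}}_0=\int\!\dd\nu_N\!\int_0^{2\pi}\!\frac{\dd\theta}{2\pi}\,r^{k+l}\ee^{i(k-l)\theta+2gr\cos\theta}.
\end{equation}
The angular integral produces $I_{k-l}(2gr)$. This proves Eq.~(\ref{eq:moments}) and, with Eq.~(\ref{eq:GT}), also Eq.~(\ref{eq:Z}).

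For Eq.~(\ref{eq:second}), the product structure in Eq.~(\ref{eq:gibbs}) gives
\begin{equation}
q_N=N^{-2}\sum_{i\ne j}\av{\sigma_j^-\sigma_i^+}_0 ,
\end{equation}
whereas $D^\dagger D=N^{-2}\sum_{i,j}c_ic_j\sigma_j^-\sigma_i^+$. The terms with $i=j$ contribute at most $2/N$. For $i\ne j$, the operator $\sigma_j^-\sigma_i^+$ exchanges two different labels. Both configurations are allowed only if every third atom is at distance at least $d$ from $x_i$ and from $x_j$. In that case $c_ic_j=1$, unless $j$ is the only atom closer than $d$ to $i$. At fixed positions there are at most $2N$ such ordered pairs, and they contribute at most $2/N$. This completes the proof of Theorem~\ref{thm:law}.

We turn to Corollary~\ref{cor:threshold}. Part (i) follows from $S(\Gamma|\Gamma_g)=\ln(Z_g/Z_0)\le2g$ and Pinsker's inequality. The function $\ln Z_g$ is convex with derivative $2m(g)$. Hence $m$ is nondecreasing and
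\begin{equation}
m(g)\ge(2g)^{-1}\ln(Z_g/Z_0).
\label{eq:convex}
\end{equation}
Since $I_0(2gr)$ is convex in $r^2$, Jensen's inequality and Eqs.~(\ref{eq:Z}) and (\ref{eq:second}) give the lower bound in Eq.~(\ref{eq:sandwich}). The upper bound follows from Eq.~(\ref{eq:moments}), using $I_1(x)\le xI_0(x)/2$, $I_0\ge1$ and $r\le2$. Finally, $x^{-1}\ln I_0(x)\to1$ as $x\to\infty$. Part (iii) thus follows from the lower bound and the monotonicity of $m$.

\subsection{Broken symmetry in the harmonic trap}

We use the theorem of Deuchert, Seiringer and Yngvason \cite{DSY}, in the uniform version given by their Theorem 1.1 and Remarks 1 and 2. For $n=yN$, our potential is $n^2u_y(nx)$ with $u_y(x)=y^{-2}u(x/y)$, which is the family of their Remark 2. Put $z(y)=(y-\tau^3)_+$. Uniformly for $y$ in compact subsets of $(0,2]$, their result states that
\begin{equation}
F_n=F_n^{\rm id}+Ne(z(y))+o(N),
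\label{eq:DSY1}
\end{equation}
where $F_n^{\rm id}$ belongs to the ideal gas. It also states that any $n$-atom state whose free energy is $F_n+o(N)$ has a one-particle density matrix $\gamma$ with
\begin{equation}
\big\|\gamma-N|\phi_{z(y)}\rangle\langle\phi_{z(y)}|\big\|=o(N).
\label{eq:DSY2}
\end{equation}

\emph{Size of $\varepsilon$.} Let $\Xi(\beta)$ be the grand partition function of the excited oscillator levels at zero chemical potential. Then $\ln\Xi=O(\beta^{-3})$. Since $v\ge0$, we have $Z_0(\beta)\le(2N+1)\Xi(\beta)^2$. Since $F^{\rm id}_N\le0$, Eq.~(\ref{eq:DSY1}) gives $\ln Z_0(\beta)\ge-C\beta N$. By convexity in $\beta$,
\begin{equation}
\av{H}_0\le2T\big[\ln Z_0(\beta/2)-\ln Z_0(\beta)\big].
\label{eq:energy}
\end{equation}
The kinetic energy per atom is therefore $O(T)=O(N^{1/3})$.

Take $b=R=O(1/N)$, so that $w=0$. Here $\delta=\sqrt{\beta/N}$ is of order $N^{-2/3}$. With the other atoms fixed, the set $U$ of positions $x_i$ with $\ell_i<R+\delta$ has volume $|U|=O(N\delta^3)=O(1/N)$. The H\"older and Sobolev inequalities give
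\begin{equation}
\int_U|\Psi|^2\,\dd x_i\le C|U|^{2/3}\int|\nabla_i\Psi|^2\,\dd x_i .
\end{equation}
The mean fraction of atoms with $\ell_i<R+\delta$ is thus $O(N^{-1/3})$. This proves $\varepsilon=O(N^{-1/6})$, and it also shows that $\|(D-D_0)\Omega\|_2\to0$.

\emph{The case $\tau\ge1$.} Equation~(\ref{eq:DSY2}) and the trivial bound $\|\gamma_n\|\le n$ give $\|\gamma_n\|=o(N)$ uniformly for $n\le N$. One component always holds at most $N$ atoms, so $q_N\to0$. By Eq.~(\ref{eq:second}), $\nu_N$ tends to the point mass at zero. From now on, let $\tau<1$.

\emph{Balance of the populations.} The ideal canonical partition function equals $\Xi$ times the grand canonical probability that at most $n$ atoms are excited. The mean excited number is $(\tau^3+o(1))N$. Hence $F_n^{\rm id}\ge-T\ln\Xi$ for all $n$, and Markov's inequality gives $F_N^{\rm id}\le-T\ln\Xi+O(T)$.

Put $G(y)=e(z(y))$. We use Eq.~(\ref{eq:DSY1}) for $y\ge\tau^3$ and $F_n\ge F_n^{\rm id}$ otherwise, and obtain
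\begin{align}
&F_n+F_{2N-n}-2F_N\nonumber\\
&\quad\ge N\big[G(y)+G(2-y)-2G(1)\big]-o(N).
\end{align}
The Gross-Pitaevskii functional is strictly convex in $|\phi|^2$. Thus $e$ is strictly convex, with $e\ge0$ and $e(0)=0$. It follows that $G$ is convex, and strictly so near $y=1$. Outside any neighborhood of $y=1$, we then have $p_n\le\ee^{-c\beta N}$. Since $\beta N$ is of order $N^{2/3}$, the ratio $n/N$ tends to one in probability. Equation~(\ref{eq:DSY2}) now gives
\begin{equation}
q_N\to f_0^2 .
\label{eq:qlimit}
\end{equation}

\emph{The thermal cloud.} Complete the condensate orbital to an orthonormal basis, so that
\begin{equation}
D_0-A=N^{-1}\sum_{k\ge1}\hat a^\dagger_{1,k}\hat a_{2,k}.
\end{equation}
Let $\gamma_n^\perp$ be the compression of $\gamma_n$ to the orbitals $k\ge1$. Then
\begin{equation}
\|(D_0-A)\Omega\|_2^2=\sum_n\frac{p_n}{N^2}\Tr\big[(\gamma_n^\perp+1)\gamma_{2N-n}^\perp\big],
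\end{equation}
which tends to zero by Eq.~(\ref{eq:DSY2}). Using the exchange symmetry for the adjoint, we conclude that
\begin{equation}
\|(D-A)\Omega\|_2+\|(D-A)^\dagger\Omega\|_2\to0 .
\label{eq:DA}
\end{equation}

\emph{The radius of the ring.} Fix $g>0$. Restrict $B$ to the sector with $n$ atoms in component 1 and trace out component 2. Write the result as $p_n'B_n$, where $B_n$ is a state. From $B\le\ee^{2g}\Gamma$ we get $p_n'B_n\le\ee^{2g}p_n\Gamma^{(n)}$, so $n/N\to1$ under the weights $p_n'$ as well.

The sectors with $p_n'<p_n/N$ have total weight at most $1/N$. In all others, $B_n\le N\ee^{2g}\Gamma^{(n)}$, and operator monotonicity of the logarithm gives
\begin{equation}
TS(B_n|\Gamma^{(n)})\le T(2g+\ln N)=o(N).
\end{equation}
The left side is the excess free energy of $B_n$, so Eq.~(\ref{eq:DSY2}) applies. It follows that $\Tr(B\,\hat a_{s,0}^\dagger\hat a_{s,0})/N\to f_0$ for $s=1$, and by symmetry for $s=2$. The Cauchy-Schwarz inequality gives $|\Tr BA|\le f_0+o(1)$. By Eqs.~(\ref{eq:state}), (\ref{eq:transfer}) and (\ref{eq:DA}), we obtain $\limsup m(g)\le f_0$.

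Let $\nu$ be any weak limit point of $\nu_N$. Equations~(\ref{eq:Z}) and (\ref{eq:convex}) now imply
\begin{equation}
\frac1{2g}\ln\int I_0(2gr)\,\dd\nu\le f_0\qquad\text{for all }g>0 .
\end{equation}
Letting $g\to\infty$ shows that $\nu$ is supported in $[0,f_0]$. Its second moment is $f_0^2$ by Eqs.~(\ref{eq:second}) and (\ref{eq:qlimit}). Hence $\nu$ is the point mass at $f_0$, and Theorem~\ref{thm:law} gives Eq.~(\ref{eq:bessel}).

\emph{The Glauber moments.} A relative gauge rotation commutes with $\Omega$ and maps $Q$ to $i(D-D^\dagger)$. Equation~(\ref{eq:skew}) therefore gives $\|[D,\Omega]\|_2\le\varepsilon$. For any fixed word $M$ in $D$ and $D^\dagger$, it follows that $\|M\Omega-\Omega M\|_2\to0$. Equation~(\ref{eq:DA}) then implies $\|(D-A)M\Omega\|_2\to0$, and likewise for $(D-A)^\dagger$. Replacing one factor at a time, we find
\begin{equation}
\|(A^{\dagger l}A^k-D^{\dagger l}D^k)\Omega\|_2\to0 .
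\end{equation}
Equations~(\ref{eq:transfer}) and (\ref{eq:moments}) yield Eq.~(\ref{eq:glauber}). This proves Theorem~\ref{thm:trap}.

\subsection{Fixed density and coherence time}

Comparison with the ideal gas gives $\ln Z_0(\beta/2)\le CN$. For the opposite bound, put $N$ atoms into each component. If $d=0$, use the constant trial function. If $d>0$, localize them in small balls around the sites of a slightly dilated close packing. In both cases $\ln Z_0(\beta)\ge-CN$, so Eq.~(\ref{eq:energy}) gives $\av{H}_0\le CN$.

Take $b=d$. Pairs within one component contribute at most $\av{H}_0$ to $w$. In each sector the two components are independent and have uniform density, so mixed pairs contribute at most $N^2L^{-3}\int_{|x|>d}v$. Hence $w=O(N)$.

If $d=0$, then $\eta=0$. If $d>0$, divide the torus into cubes of side between $d$ and $2d$, and let $\delta\le d$. The hard cores allow only a bounded number of atoms within distance $2d$ of each cube. The positions $x_i$ with $d\le\ell_i<d+\delta$ therefore fill a volume $O(\delta)$ of that cube. The H\"older and Sobolev inequalities on each cube give
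\begin{equation}
\eta(\delta)\le C\delta^{2/3}\big(1+\av{H}_0/N\big)\le C'\delta^{2/3}.
\label{eq:etabulk}
\end{equation}
With $\delta=\sqrt{\beta/N}$, this proves part (i) of Theorem~\ref{thm:bulk}.

For part (ii), keep $\delta$ small and fixed. Then $\mathcal D\le C_\delta/N$ by Eq.~(\ref{eq:double}). For $\omega=E_k-E_j\ne0$, we have
\begin{align}
\lambda_j+\lambda_k&\le|\lambda_j-\lambda_k|\big(1+2/(\beta|\omega|)\big),\\
|\ee^{i\omega t}-1|^2&\le\min\{2|\omega t|,\omega^2t^2\}.
\end{align}
Writing $Y(t)=\ee^{itH}Y\ee^{-itH}$ and summing over matrix elements gives
\begin{equation}
\|(Y(t)-Y)\Omega\|_2^2\le2\big(|t|+t^2/\beta\big)\mathcal D .
\end{equation}
The right side tends to zero uniformly for $|t|\le t_N$. By Eqs.~(\ref{eq:QY}) and (\ref{eq:etabulk}), it follows that
\begin{equation}
\sup_{|t|\le t_N}\|(Q(t)-Q)\Omega\|_2\le C\delta^{1/3}+o(1).
\end{equation}
We apply Eq.~(\ref{eq:transfer}), and let first $N\to\infty$ and then $\delta\to0$. This proves part (ii).

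For part (iii), we need a constant $c_*>0$ such that, for small $\rho$, $0<T\le\rho^2$ and large $L$,
\begin{equation}
N_0(n)\ge c_*n\qquad\text{if }|n/N-1|\le1/3 .
\label{eq:BEC}
\end{equation}
For bounded $v$, the main theorem of Ref.~\cite{OAIa} states this for all $n$ with $\rho/2\le n/L^3\le2\rho$.

For hard spheres, we use the scaled occupation bound in Section 2 of Ref.~\cite{OAIb}. It gives constants $\kappa_0$, $\varrho_*$ and $c_*$ with the following property. On a torus of integer side $K$, let the density be $\varrho\ge\varrho_*$, the exclusion distance $\kappa/\varrho$ with $\kappa\in[\kappa_0/2,2\kappa_0]$, and the temperature at most $1/\varrho$. Then the condensate fraction is at least $c_*$ once $K$ exceeds a threshold that is locally uniform in $\varrho$.

To apply this, choose $K=\lfloor L\sqrt{d\rho/\kappa_0}\rfloor$ and use $L/K$ as the unit of length. Then $\kappa=\kappa_0n/N+o(1)$, the density $\varrho$ is of order $\rho^{-1/2}$, and the scaled temperature is $O(\rho)$. All conditions hold for small $\rho$, which gives Eq.~(\ref{eq:BEC}).

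It remains to show that the sectors in Eq.~(\ref{eq:BEC}) carry almost all the weight. Let $\mathcal E_n$ be the ground-state energy of $n$ atoms of one component. For $n/L^3\to\rho'$, the ratio $\mathcal E_n/L^3$ converges, and its limit is $4\pi a_v\rho'^2(1+o(1))$ as $\rho'\to0$ \cite{Dyson,LY}. Here $a_v>0$ is the scattering length of $v$. The $n$-atom Hamiltonian is bounded below by $0.99\,\mathcal E_n$ plus $0.01$ times the kinetic energy. Comparison with the ideal gas thus gives, for large $L$,
\begin{equation}
0.99\,\mathcal E_n-CT^{5/2}L^3\le F_n\le\mathcal E_n .
\end{equation}
For $y=n/N$ with $|y-1|\ge1/3$, we have $y^2+(2-y)^2\ge2+2/9$. Also $T^{5/2}\le\rho^5$. For small $\rho$, it follows that $F_n+F_{2N-n}\ge2F_N+cL^3$ in all these sectors, so their total weight tends to zero.

Equations~(\ref{eq:PO}) and (\ref{eq:BEC}) now give $\liminf q_N\ge(2c_*/3)^2$. The final assertion of Theorem~\ref{thm:bulk} follows from Corollary~\ref{cor:threshold} and the monotonicity of $m$.

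\section{Discussion}

Theorem~\ref{thm:trap} establishes, for an interacting trapped gas, a form of the picture proposed in Ref.~\cite{Schelle}. The total gauge symmetry is exact, and a relative symmetry is broken precisely below $T_c$. The two parts whose phases lock are here two condensates, rather than the condensate and the non-condensate of one cloud. By Eq.~(\ref{eq:DA}), the thermal cloud makes no macroscopic contribution to the order parameter. The Gaussian phase correlation is replaced by the exact weight $\exp(2gf_0\cos\theta)$, which is approximately Gaussian when $gf_0$ is large. The claims of Ref.~\cite{Schelle} on the direction of time are not addressed here.

In physical units, $2gf_0=E_J/T$ with the Josephson energy $E_J=2Jf_0N$. Equation~(\ref{eq:bessel}) thus derives the thermal coherence factor of Ref.~\cite{PS} from the many-body Hamiltonian, at any fixed $T/T_c<1$ and without a two-mode approximation.

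Compared with Refs.~\cite{LSY,Suto,DNN,Tasaki}, the energy of the symmetry-breaking term is reduced from order $N$ to order $T$, and Corollary~\ref{cor:threshold} shows that no smaller order suffices. At this scale, condensation is necessary as well as sufficient for symmetry breaking. This does not settle the converse problem posed in Ref.~\cite{LSY}, which concerns a field that is independent of the volume.

Some limitations remain. At fixed density, the distribution $\nu_N$ is not shown to concentrate, so the phase law there is the mixture in Eq.~(\ref{eq:P}). The coherence time in Theorem~\ref{thm:bulk}(ii) is a lower bound only. The error constants grow exponentially with $g$, and for $g\to\infty$ together with $N$ only a lower bound on $m$ is obtained. Interactions between the two components are not included. Finally, Theorem~\ref{thm:bulk}(iii) relies on the recent preprints \cite{OAIa,OAIb}. All other results are independent of their condensation theorems.

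\section{Conclusion}

In summary, the relative phase of two interacting Bose gases at thermal equilibrium locks at a tunnel coupling of order $T/N$, and it does so exactly when the gases are condensed. At this threshold the Gibbs state is determined in trace norm by the uncoupled state, and the phase follows a universal law. In a harmonic trap in the Gross-Pitaevskii limit, this law is explicit at every fixed ratio $T/T_c$. The total number of atoms is conserved throughout. A natural next step is to prove that the modulus of the order parameter also concentrates at fixed density, which would extend Eq.~(\ref{eq:bessel}) to the thermodynamic limit.

\end{document}
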